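\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,xspace,algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\sd}{\mathbin{\Delta}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\maxcov}{\textsc{Max Cover by Unit Disks}\xspace}
\newcommand{\maxcovS}{\textsc{Max Cover by Unit Segments}\xspace}

\title{Tight Stability Bounds for Geometric Coverage Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the dynamic \maxcov problem, points in the plane are inserted and deleted
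one at a time, and we must keep $m$ unit disks in positions where they cover
nearly as many points as possible. An algorithm is $k$-stable if no update
causes more than $k$ changes to its set of disks. De~Berg and Sadhukhan (2024)
gave an $O(1/\eps^3)$-stable $(1+\eps)$-approximation algorithm. We prove that
the optimal stability is $\Theta(1/\eps^2)$. More precisely, for all
$1\le s<m$, the best approximation ratio attainable by replacing $s$ disks per
update is $1+\Theta(1/s+\sqrt{m-s}/m)$. We also determine the whole trade-off
for randomized algorithms, whose optimal stability is $\Theta(1/\eps^{4/3})$,
and both trade-offs for unit balls in every fixed dimension $d\ge2$. The upper
bounds apply to all fat objects of similar size, and the lower bounds use
insertions only.

For \maxcovS, we show that $4/3$ is the exact approximation threshold for
deterministic algorithms of constant stability, whereas randomized algorithms
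of constant stability achieve every ratio above~$1$.
\end{abstract}

\section{Introduction}
\subparagraph*{Max Cover by Unit Disks.}
Given a finite set $P\subset\R^2$ and a budget $m$, the \maxcov problem asks
for $m$ disks of radius~$1$ whose union contains as many points of $P$ as
possible. The problem is NP-hard, but it has efficient approximation
schemes~\cite{BCH,Jin}. Chaplick, De, Ravsky and Spoerhase~\cite{CDRS} showed
that local search gives a PTAS for this and many other coverage problems,
building on the exchange graphs of Mustafa and Ray~\cite{MR} and Chan and
Har-Peled~\cite{CH}. See Bhore, Chan and Manurangsi~\cite{BCM} for the present
state of static geometric coverage.

In the dynamic problem, the point set $P(0)$ is empty and $P(t)$ arises from
$P(t-1)$ by one insertion or deletion. After each update the algorithm outputs
a set $D(t)$ of $m$ disks. We write $\alg(t)$ for the number of points of
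$P(t)$ that it covers, and $\opt(t)$ for the largest number that $m$ disks can
cover. In the terminology of~\cite{BSS1,BS}, it is a \emph{$k$-stable
$\rho$-approximation algorithm} if $|D(t)\sd D(t-1)|\le k$ and
$\opt(t)\le\rho\cdot\alg(t)$ for all~$t$. Thus replacing at most $s$ disks per
update means stability~$2s$. Running time is not restricted. A \emph{stable
approximation scheme (SAS)} achieves ratio $1+\eps$ with a stability $k_\eps$
that depends on $\eps$ alone. A randomized algorithm must obey the stability
bound in every run, and must satisfy $\opt(t)\le\rho\cdot\Ex[\alg(t)]$ for every
fixed update sequence and every~$t$.

The local-search analysis in~\cite{CDRS}, together with a reduction
from~\cite{BSS2}, yields a SAS with $k_\eps=O(1/\eps^4)$. De~Berg and
Sadhukhan~\cite{BS} used shifted grids to obtain $k_\eps=O(1/\eps^3)$, which to
our knowledge is the best previous bound. Their lower bound for disks concerns
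exact solutions only. Jartoux and Mustafa~\cite{JM} proved that local search
needs swaps of size $\Omega(1/\eps^2)$ for several geometric problems. Results
of that kind do not bound stability from below, since a stable algorithm may
make changes that temporarily worsen its solution.

We determine the trade-off between stability and approximation up to constant
factors, over the whole range of parameters. Consider unit balls in $\R^d$ for
a fixed $d\ge2$, let $1\le s<m$, and put
\[
 \gamma:=1-1/d \qquad\text{and}\qquad \delta:=(m-s)^{\gamma}/m .
\]
(For $s\ge m$ one can maintain an optimal solution.)
Theorems~\ref{thm:upper} and~\ref{thm:lower} show that the best approximation
ratio of a $2s$-stable algorithm is
\[
 1+\Theta\big(1/s+\delta\big)\ \ \text{(deterministic)},\qquad\qquad
 1+\Theta\big(1/s+\sqrt{\delta/s}\,\big)\ \ \text{(randomized)}.
\]
For disks in the plane this has three consequences.
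\begin{itemize}
\item The optimal stability of a deterministic SAS is $\Theta(1/\eps^2)$.
\item The dependence on $m$ is not monotone. For suitable constants $0<c<C$,
the optimal deterministic stability is $\Theta(m)$ when $m\le c/\eps^2$, and it
drops to $\Theta(1/\eps)$ when $m\ge C/\eps^2$.
\item The optimal stability of a randomized SAS is $\Theta(1/\eps^{4/3})$.
\end{itemize}

Our algorithm recomputes an optimal solution from time to time and moves to it
gradually. This framework was used by Solomon and Solomon~\cite{SS} for
matchings and by Solomon and Uzrad~\cite{SU} for set cover. Making the move in
a random time slot is an idea of D\"utting et al.~\cite{DFL}, who study a model
in which new objects arrive instead of new points. Separators and pathwidth
have been used before to reconfigure independent sets and vertex
covers~\cite{BJM,CMRT}. Our contribution to the upper bound is a way to move
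between two solutions that never exceeds the budget $m$ and whose temporary
loss of coverage has the smallest possible order.

\subparagraph*{Max Cover by Unit Segments.}
When the disks are replaced by segments of length~$1$, there is no
deterministic SAS: stability $o(m)$ forces a ratio of at least $1+\eps^*$ for a
small constant $\eps^*>0$~\cite{BS}. On the other hand, ratio~$2$ is attainable
with stability~$2$~\cite{BS}. In Section~\ref{sec:segments} we show that the
threshold is exactly~$4/3$, and that a randomized SAS does exist. Unlike the
lower bound in~\cite{BS}, ours uses many collinear points.

\section{An Optimal Stable Approximation Scheme for \maxcov}
\label{sec:upper}
We work with a family $\F$ of objects in $\R^d$, where $d\ge2$. We call $\F$
\emph{fat} if its objects have diameter at most~$2$ and every unit cube can be
covered by $O(1)$ of them. For $d=2$ this is, up to scaling, the class
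considered in~\cite{BS}. Hidden constants depend only on $d$ and on this
covering constant.

A \emph{solution} is a set of at most $m$ objects. When the point set $P$ is
fixed, $f(A)$ denotes the number of points covered by a set $A$ of objects, and
$\opt$ is the maximum of $f$ over all solutions. The \emph{loss} of a solution
$A$ is $\opt-f(A)$, and $\loss(t):=\opt(t)-\alg(t)$. An update changes $\opt$
and $f(A)$ by at most~$1$ each, and never in opposite directions. Hence it
changes the loss of $A$ by at most~$1$.

The next observation lets us use fewer than $m$ objects and count additions
only.

\begin{observation}\label{obs:pad}
Given sets $D(t)$ with $|D(t)|\le m$ and $|D(t)\setminus D(t-1)|\le s$, we can
maintain sets $D'(t)\supseteq D(t)$ with $|D'(t)|=m$ and
$|D'(t)\sd D'(t-1)|\le2s$, starting from any $m$-element set
$D'(0)\supseteq D(0)$.
\end{observation}
\begin{proof}
Add the elements of $D(t)\setminus D'(t-1)$, and drop equally many elements
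that are not in~$D(t)$.
\end{proof}

\subparagraph*{The algorithm.}
Let $A,B$ be solutions and let $L:=\lceil|A\sd B|/s\rceil$. A
\emph{transition} from $A$ to $B$ is a sequence of solutions
$A=D_0,D_1,\dots,D_L=B$ with $|D_i\setminus D_{i-1}|\le s$ for all~$i$. It has
\emph{dip} at most $\eta$ if
\[
 f(D_i)\ \ge\ \min\{f(A),f(B)\}-\eta\cdot\opt\qquad\text{for all } i.
\]
A transition of dip at most~$1$ always exists: drop $A\setminus B$, and add the
objects of $B\setminus A$ in batches of~$s$.

The algorithm has an integer parameter $q\ge1$, and it is deterministic when
$q=1$. It starts at time~$0$ with the empty solution and runs in consecutive
phases.

\begin{algorithm}[H]
\caption{\textsc{Phase}$(A,t_0)$}
\begin{algorithmic}[1]
\State $\rhd$ $A$ is the current solution, and $P(t_0)$ has just been revealed
\State Let $B$ be an optimal solution for $P(t_0)$ with as few objects as possible.
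\If{$|B\setminus A|\le s$} \hfill $\rhd$ a \emph{short} phase
  \State Output $B$. The phase consists of time $t_0$ only.
\Else \hfill $\rhd$ a \emph{long} phase
  \State Let $D_0,\dots,D_L$ be a transition from $A$ to $B$ of minimum dip for $P(t_0)$.
  \State Split the times $t_0,\dots,t_0+qL-1$ into $q$ slots of $L$ consecutive times.
  \State Pick a slot uniformly at random.
  \State Output $A$ before this slot, $D_1,\dots,D_L$ during it, and $B$ after it.
\EndIf
\end{algorithmic}
\end{algorithm}

\noindent Ties are broken deterministically, so the phases and their solutions
$A$ and $B$ do not depend on the random choices. The following lemma holds for
every family $\F$, fat or not.

\begin{lemma}\label{lem:phases}
If $s\ge8q$ and all transitions used have dip at most $\eta\le1$, then
$\Ex[\loss(t)]\le(32q/s+\eta/q)\cdot\opt(t)$ for all~$t$.
\end{lemma}
\begin{proof}
In a short phase the loss is zero. The phase at time~$0$ is short. Consider a
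long phase of length $T=qL$ starting at time $t_0$, and let $T'$ be the length
of the preceding phase. Put $N:=\opt(t_0)$ and $N':=\opt(t_0-T')$. By
minimality, each object of $B$ covers a point that no other object of $B$
covers. Hence $s<|B|\le N$, and likewise $|A|\le N'$.

We show by induction over the long phases that
\[
 N'\le2N\qquad\text{and}\qquad T\le4qN/s\le N/2 .
\]
If the preceding phase is short, then $N'\le N+1\le2N$. If it is long, then
$N\ge N'-T'\ge N'/2$ by induction. In both cases $|A\sd B|\le3N$, so
$L\le3N/s+1\le4N/s$, which completes the induction. It also follows that
$T'\le\max\{1,4qN'/s\}\le8qN/s$.

At time $t_0$, the solutions $A$ and $B$ have loss at most $T'$, so each $D_i$
has loss at most $T'+\eta N$. A time $t$ of the phase lies in the chosen slot
with probability $1/q$. Thus $\Ex[\loss(t)]\le T+T'+\eta N/q$. Since
$N\le\opt(t)+T$, and hence also $N\le2\,\opt(t)$, this is at most
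\[
 2T+T'+(\eta/q)\,\opt(t)\ \le\ 16qN/s+(\eta/q)\,\opt(t)
 \ \le\ (32q/s+\eta/q)\,\opt(t).\qedhere
\]
\end{proof}

\subparagraph*{Proof overview.}
It remains to construct transitions of dip $O(\delta)$ for fat families. We
first ignore the budget. We show that two sets differing in $n$ objects have a
\emph{midpoint}: a set that lies halfway between them, up to $O(n^\gamma)$
objects, and is at least as good as their average. Taking midpoints recursively
leads from $A$ to $B$ in single steps without any dip. The surplus objects from
the different levels of the recursion form a geometric series, so the budget is
exceeded by only $O(m^\gamma)$. Discarding the least useful objects then costs
an $O(m^\gamma/m)$ fraction of the optimum. When $s$ is close to $m$, we use
instead a single intermediate solution near~$A$, which we find by repeated
halving.

\subparagraph*{Witnesses.}
Fix a point set $P$ and solutions $A,B$, and let $V:=A\cup B$. We give each
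point $p\in P$ covered by $V$ one or two \emph{witnesses}. If some object of
$A\cap B$ contains $p$, then one such object is its only witness. Otherwise we
choose one object of $A$ containing $p$, if there is any, and one object of $B$
containing $p$, if there is any. The \emph{exchange graph} $G$ has vertex set
$V$ and joins two objects when they witness a common point.

For $X\subseteq V$, let $g(X)$ be the number of points with a witness in~$X$.
Then $g(X)\le f(X)$, with equality for $X=A$ and $X=B$. The \emph{weight} of an
object $v$ is $\omega(v):=g(\{v\})$. Removing $v$ from a set decreases $g$ by
at most $\omega(v)$, and
\begin{equation}\label{eq:weight}
 \textstyle\sum_{v\in V}\omega(v)\ \le\ f(A)+f(B)\ \le\ 2\,\opt .
\end{equation}

We call the pair $A,B$ \emph{separable}, with constants $c\ge1$ and
$0<\beta<1$, if the witnesses can be chosen such that every $W\subseteq V$ has
a partition $W',S,W''$ with $|S|\le c|W|^\gamma$, with $|W'|,|W''|\le\beta|W|$,
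and with no edge of $G$ between $W'$ and~$W''$. For a separable pair we always
use such witnesses.

For a fat family, let $c_0$ be an integer such that every axis-parallel cube of
side~$5$ can be covered by $c_0$ objects. A solution is \emph{sparse} if every
axis-parallel unit cube meets at most $c_0$ of its objects. The routine proof
of the next lemma is in Appendix~\ref{app:upper}.

\begin{lemma}\label{lem:sparse}
Let $\F$ be fat.
\begin{enumerate}[(i)]
\item In a solution that is not sparse, some $c_0+1$ objects can be replaced by
at most $c_0$ objects without uncovering any point. In particular, an optimal
solution with as few objects as possible is sparse.
\item Every pair of sparse solutions is separable, with constants that depend
only on $d$ and~$c_0$.
\end{enumerate}
\end{lemma}

\subparagraph*{Midpoints.}
The bisection in the following proof is a two-color bisector in the style of
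Bhatt and Leighton~\cite{BL}; a different color-balanced partition appears
in~\cite{CDRS}. We need not balance the covered points, because we may choose
the better of two complementary exchanges.

\begin{lemma}\label{lem:mid}
Let $A,B$ be separable. There is a constant $c_1=c_1(c,\beta,\gamma)$ such that
for all $X,Y\subseteq V$, with $n:=|X\sd Y|$, there is a set $M$, called a
midpoint of $X$ and $Y$, with the following properties:
\begin{enumerate}[(i)]
\item $X\cap Y\subseteq M\subseteq X\cup Y$;
\item $\big||M\setminus X|-\frac12|Y\setminus X|\big|\le c_1n^\gamma$ and
      $\big||X\setminus M|-\frac12|X\setminus Y|\big|\le c_1n^\gamma$;
\item $g(M)\ge\frac12\big(g(X)+g(Y)\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W:=X\sd Y$; we may assume $n\ge1$. Order $W$ as follows: take its
partition $W',S,W''$, order $W'$ and $W''$ recursively, and put $S$ between
them. Consider the edges of $G[W]$ that leave a prefix of this order. All of
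them are incident to the separators along one branch of the recursion. Hence
they have a vertex cover of size at most
$\sum_{i\ge0}c(\beta^in)^\gamma=c'n^\gamma$, where $c':=c/(1-\beta^\gamma)$.

Now view the order as cyclic, and consider its $n$ intervals of length
$\lfloor n/2\rfloor$. The number of elements of $X$ in such an interval changes
by at most~$1$ when the interval is shifted by one position. So for some
interval $W_1$ this number is within $1/2$ of its average
$\lfloor n/2\rfloor\cdot|X\setminus Y|/n$. The number of elements of $Y$ in
$W_1$ is then within $1/2$ of $\lfloor n/2\rfloor\cdot|Y\setminus X|/n$.
Consequently, each of $W_1$ and $W_2:=W\setminus W_1$ contains half of
$X\setminus Y$ and half of $Y\setminus X$, each up to an error of~$1$. One of
$W_1,W_2$ is a difference of two prefixes, so the edges between $W_1$ and $W_2$
have a vertex cover $U\subseteq W$ with $|U|\le2c'n^\gamma$. Define
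\begin{align*}
 M_1&:=(X\cap Y)\cup(X\cap W_1)\cup(Y\cap W_2)\cup U,\\
 M_2&:=(X\cap Y)\cup(X\cap W_2)\cup(Y\cap W_1)\cup U .
\end{align*}
Both sets satisfy (i), and both satisfy (ii) with $c_1:=2c'+1$.

It suffices to show that $g(M_1)+g(M_2)\ge g(X)+g(Y)$. Since
$M_1\cup M_2=X\cup Y$, a point counted on the right is counted at least once on
the left. Suppose a point is counted twice on the right. If it has a witness in
$(X\cap Y)\cup U$, then it is counted twice on the left. Otherwise it has
witnesses $x\in X\setminus Y$ and $y\in Y\setminus X$, neither in~$U$. As $xy$
is an edge, $x$ and $y$ lie in the same set~$W_i$. Then one of $M_1,M_2$
contains $x$ and the other contains $y$, so again the point is counted twice.
\end{proof}

\subparagraph*{Walks.}
For $X,Y\subseteq V$, a \emph{walk} from $X$ to $Y$ is a sequence
$X=X_0,\dots,X_n=Y$, with $n=|X\sd Y|$, in which consecutive sets differ in one
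object. The sets of a walk may exceed the budget.

\begin{lemma}\label{lem:walk}
Let $A,B$ be separable. There is a constant $c_2$ such that any
$X,Y\subseteq V$ are joined by a walk all of whose sets satisfy
\[
 g(X_i)\ge\min\{g(X),g(Y)\}\qquad\text{and}\qquad
 |X_i|\le\max\{|X|,|Y|\}+c_2|X\sd Y|^\gamma .
\]
\end{lemma}
\begin{proof}
Choose $n_0$ such that $2c_1n^\gamma\le n/4$ for $n>n_0$, and let
$c_2:=\max\{n_0,\,2c_1/(1-(3/4)^\gamma)\}$. We use induction on $n=|X\sd Y|$.
If $n\le n_0$, first add the objects of $Y\setminus X$ and then remove those of
$X\setminus Y$. Every set on the way contains $X$ or $Y$, and both bounds hold.

If $n>n_0$, take a midpoint $M$. By Lemma~\ref{lem:mid}, the numbers
$|X\sd M|$ and $|M\sd Y|$ sum to $n$, and each is at most
$n/2+2c_1n^\gamma\le3n/4$. Moreover, $|M|\le(|X|+|Y|)/2+2c_1n^\gamma$ and
$g(M)\ge\min\{g(X),g(Y)\}$. Concatenate the walks from $X$ to $M$ and from $M$
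to $Y$ given by induction. The bound on $g$ is inherited, and the sizes exceed
$\max\{|X|,|Y|\}$ by at most $2c_1n^\gamma+c_2(3n/4)^\gamma\le c_2n^\gamma$.
\end{proof}

The next lemma restores the budget. It does not need separability.

\begin{lemma}\label{lem:trim}
Let $\mu,\nu\ge0$. Suppose all sets of some walk from $A$ to $B$ satisfy
$|X_i|\le(1+\mu)m$ and $g(X_i)\ge\min\{f(A),f(B)\}-\nu\cdot\opt$. Then for
every $s\ge1$ there is a transition from $A$ to $B$ of dip at most $\nu+2\mu$.
\end{lemma}
\begin{proof}
Sort $V$ by weight, breaking ties once and for all. Let $X_i^*$ consist of the
$m$ heaviest objects of $X_i$, or of all of them if $|X_i|\le m$.
By~\eqref{eq:weight}, each discarded object has weight at most $2\,\opt/m$.
Hence $f(X_i^*)\ge g(X_i^*)\ge g(X_i)-2\mu\cdot\opt$. Adding or removing one
object brings at most one new object among the $m$ heaviest, so
$|X_i^*\setminus X_{i-1}^*|\le1$. With $n=|A\sd B|$, the sets
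$D_i:=X^*_{\min\{is,n\}}$ form the required transition.
\end{proof}

\subparagraph*{Finding a transition.}
Walks give dip $O(m^\gamma/m)$, which is too large when $m-s$ is much smaller
than~$m$. For that range we move only a small part of the way from $A$ to~$B$.

\begin{lemma}\label{lem:short}
Let $A,B$ be separable. There is a constant $K\ge4$ such that for every
$r=m/2^h$ with $h$ an integer and $K\le r\le m/4$, some solution
$D\subseteq A\cup B$ satisfies
\[
 \Big||D\setminus A|-\frac rm|B\setminus A|\Big|\le\frac r4
 \qquad\text{and}\qquad
 f(D)\ge f(A)+\frac rm\big(f(B)-f(A)\big)-O\Big(\frac{r^\gamma}m\Big)\opt .
\]
\end{lemma}
\begin{proof}
Let $Z_0:=B$, and let $Z_{i+1}$ be a midpoint of $A$ and $Z_i$. Then
$g(Z_i)\ge f(A)+2^{-i}(f(B)-f(A))$. Put $r_i:=m/2^i$ and
\[
 e_i:=\max\Big\{\big||Z_i\setminus A|-2^{-i}|B\setminus A|\big|,\
                \big||A\setminus Z_i|-2^{-i}|A\setminus B|\big|\Big\}.
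\]
We have $e_0=0$ and $|A\sd Z_i|\le2r_i+2e_i$. Thus
Lemma~\ref{lem:mid} gives $e_{i+1}\le e_i/2+c_1(2r_i+2e_i)^\gamma$. Since
$\gamma<1$, there is a constant $c_3$ with
$c_3/2+c_1(2+2c_3)^\gamma\le2^{-\gamma}c_3$. If $i<h$ and
$e_i\le c_3r_i^\gamma$, then also $e_i\le c_3r_i$, and so
\[
 e_{i+1}\le\big(c_3/2+c_1(2+2c_3)^\gamma\big)r_i^\gamma\le c_3r_{i+1}^\gamma .
\]
By induction, $e_h\le c_3r^\gamma$. This is at most $r/4$ if $K$ is large
enough.

Let $Z:=Z_h$. Then $|Z\setminus A|\le5r/4\le m/2$ and
$|Z|\le(1-2^{-h})|A|+2^{-h}|B|+2e_h\le m+2c_3r^\gamma$. If $|Z|\le m$, take
$D:=Z$. Otherwise obtain $D$ by removing the $|Z|-m$ lightest objects of
$Z\cap A$. At least $m/2$ objects of $Z\cap A$ remain, so by~\eqref{eq:weight}
each removed object has weight at most $4\,\opt/m$. Hence
$f(D)\ge g(Z)-8c_3r^\gamma\,\opt/m$, while $D\setminus A=Z\setminus A$.
\end{proof}

\begin{lemma}\label{lem:transition}
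Let $1\le s<m$, and let $A,B$ be separable with $|B\setminus A|>s$. Then there
is a transition from $A$ to $B$ of dip $O(\delta)$.
\end{lemma}
\begin{proof}
Let $j:=m-s$. If $j\ge m/(8K)$, then Lemmas~\ref{lem:walk} and~\ref{lem:trim}
give dip $O(m^\gamma/m)=O(\delta)$.

Otherwise, apply Lemma~\ref{lem:short} with $r=m/2^h\in[Kj,2Kj)$. Since
$|B\setminus A|>s>m/2$, the resulting solution $D$ satisfies
$j\le r/4\le|D\setminus A|\le5r/4\le s$. In particular, $D$ contains at least
$j$ objects of $B$, so $|B\setminus D|\le m-j=s$. Also
$f(D)\ge\min\{f(A),f(B)\}-O(\delta)\,\opt$. As $L\ge2$, the sequence
$A,D,B,\dots,B$ is the required transition.
\end{proof}

We can now prove the upper bounds.

\begin{theorem}\label{thm:upper}
Let $\F$ be a fat family in $\R^d$, with $d\ge2$. Let $1\le s<m$ and
$\delta=(m-s)^{1-1/d}/m$. Dynamic \textsc{Max Cover by}~$\F$ has
\begin{enumerate}[(i)]
\item a deterministic $2s$-stable algorithm with ratio $1+O(1/s+\delta)$, and
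\item a randomized $2s$-stable algorithm with ratio $1+O(1/s+\sqrt{\delta/s})$.
\end{enumerate}
In particular, it has a deterministic SAS with $k_\eps=O(1/\eps^d)$ and a
randomized SAS with $k_\eps=O(1/\eps^{2d/(d+1)})$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:sparse} and~\ref{lem:transition}, all transitions used by
the algorithm have dip at most some $\eta=O(\delta)$ with $\eta\le1$. Take
$q:=1$ for~(i) and $q:=\lceil\sqrt{\delta s}\,\rceil$ for~(ii). In each case
$\xi:=32q/s+\eta/q$ is within the claimed error bound. If $\xi\le1/2$, then
$s\ge8q$, and Lemma~\ref{lem:phases} gives ratio $1/(1-\xi)\le1+2\xi$. If
$\xi>1/2$, then the $2$-stable $2$-approximation algorithm of~\cite{BS},
recalled in Appendix~\ref{app:upper}, has ratio at most $1+2\xi$. The last
statement follows from $\delta\le m^{-1/d}\le s^{-1/d}$.
\end{proof}

Fatness was used only to obtain separability. By the planar separator
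theorem~\cite{LT}, a pair with a planar exchange graph is separable for
$\gamma=1/2$, with $c=2\sqrt2$ and $\beta=2/3$. So the theorem also applies to
the planarizable problems of Chaplick et al.~\cite{CDRS}, such as covering with
disks from a prescribed collection of disks of arbitrary radii.

\begin{corollary}
The bounds of Theorem~\ref{thm:upper} for $d=2$ hold for every family $\F$ in
which, for every finite point set, any two solutions admit a planar exchange
graph.
\end{corollary}

The algorithm of~\cite{BS} makes one improving swap whenever its ratio exceeds
$1+\eps$. The following corollary shows that swaps of size $O(1/\eps^2)$
suffice for it.

\begin{corollary}
Let $\F$ be fat and $0<\eps\le1$. If a solution $A$ has $\opt>(1+\eps)f(A)$,
then some solution $D$ has $f(D)>f(A)$ and $|D\setminus A|=O(1/\eps^d)$.
\end{corollary}
\begin{proof}
If $A$ is not sparse, apply Lemma~\ref{lem:sparse}(i) and spend the saved
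object on a point that $A$ misses. Otherwise let $B$ be a sparse optimal
solution, so that $f(B)-f(A)>\eps\cdot\opt/2$. Let $C\ge K$ be a large
constant. If $m\le8C/\eps^d$, take $D:=B$. If not, apply Lemma~\ref{lem:short}
with $r\in[C/\eps^d,2C/\eps^d)$. Then $|D\setminus A|\le5r/4$ and
$f(D)-f(A)\ge(r/m)\big(\eps/2-O(r^{-1/d})\big)\opt>0$.
\end{proof}

\section{Matching Lower Bounds for \maxcov}
\label{sec:lower}
We now show that both parts of Theorem~\ref{thm:upper} are tight for closed
unit balls in~$\R^d$. Fix $1\le s<m$ and a $2s$-stable algorithm, possibly
randomized.

We build point sets that have two very different perfect covers, a blue one and
a red one. A few extra points then make one color preferable. The algorithm
must either forgo these points or change color, and every mixture of the colors
leaves points uncovered. Disjoint cycles will give the term $1/s$, and a
subdivided grid will give the terms that involve~$\delta$.

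\subparagraph*{Representations by unit balls.}
Let $H$ be a bipartite graph with positive integer edge weights $w$, and let
$F\subseteq V(H)$. Take distinct points in $\R^d$: for each edge $e$ take
$w(e)$ \emph{edge points}, and for each $v\in F$ take one point, the
\emph{mark} of~$v$. Let $P_v$ consist of the points of the edges at $v$,
together with the mark of $v$ if $v\in F$. We call this a
\emph{representation} if each $P_v$ lies in a unit ball, and any two points at
distance at most~$2$ belong to a common set~$P_v$. The next lemma is proved in
Appendix~\ref{app:lower}.

\begin{lemma}\label{lem:rep}
A representation exists in each of the following cases.
\begin{enumerate}[(i)]
\item $H$ is a disjoint union of even cycles, all weights are~$1$, and
$F=V(H)$.
\item $H$ arises from a finite subgraph of the lattice $\mathbb{Z}^d$ by
replacing each edge by a path of five or seven edges, the weights are
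arbitrary, and $F$ consists of lattice vertices.
\end{enumerate}
\end{lemma}

Since $H$ has no triangles, the points of a representation that lie in one unit
ball all belong to a single set~$P_v$. Fix such a vertex $v$ for every ball.
Apply this map to the solutions of the algorithm, and pad the images using
Observation~\ref{obs:pad}. We obtain sets $X(t)$ of exactly $m$ vertices, with
$|X(t)\setminus X(t-1)|\le s$. We say that $X$ \emph{misses} the points outside
$\bigcup_{v\in X}P_v$. A point missed by $X(t)$ is not covered by the
algorithm. Conversely, for any $m$ vertices, $m$ balls can cover all points
that these vertices do not miss.

Our graphs will have a blue and a red color class of $m$ vertices each, and all
vertices will have the same weighted degree. For a set $X$ of $m$ vertices, let
$u(X)$ be the number of edge points it misses. Let $Z_X$ be the symmetric
difference of $X$ and the red class, and write $\partial Z$ for the set of
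edges with exactly one endpoint in~$Z$. Then $\partial Z_X$ consists of the
edges with both or neither of their endpoints in~$X$. The sets $X$ and
$V(H)\setminus X$ have the same total weighted degree, so these two kinds of
edges have the same total weight. Therefore
\begin{equation}\label{eq:cut}
 u(X)\ =\ w(\partial Z_X)/2\ \ge\ |\partial Z_X|/2 .
\end{equation}

\subparagraph*{Cycles.}
The first construction repeats, in cyclic form, the example used in~\cite{BS}
to show that exact solutions need stability~$\Omega(m)$.

\begin{lemma}\label{lem:cycles}
There are a sequence of insertions and a time $t$ such that
$\Ex[\loss(t)]\ge\opt(t)/(300s)>0$.
\end{lemma}
\begin{proof}
Let $z:=\max\{1,\lfloor m/(10s)\rfloor\}\ge m/(20s)$. Let $H$ consist of $z$
cycles of lengths $2\ell_1,\dots,2\ell_z$ with $\sum_i\ell_i=m$, where all
$\ell_i\ge10s$ if $m\ge10s$. Insert the $2m$ edge points, finishing at
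time~$t_0$. Then choose a color by a fair coin, and in each cycle insert the
mark of one vertex of that color, finishing at time $t_1=t_0+z$. At all times
an optimal solution covers every point.

Call a cycle \emph{pure} if $X(t)$ meets it in precisely one of its two color
classes. An impure cycle contains at least two edges of $\partial Z_{X(t)}$.
By~\eqref{eq:cut}, at most $\loss(t_0)$ cycles are impure at time~$t_0$. A pure
cycle of the wrong color misses its mark, so at least $z-\loss(t_1)$ cycles are
pure of the chosen color at time~$t_1$.

The expected number of cycles that were already pure of the chosen color at
time $t_0$ is at most~$z/2$. At most $z/10$ cycles change from pure of one
color to pure of the other. Indeed, if $m\ge10s$, then each such change needs
at least $10s$ of the at most $zs$ additions made after~$t_0$. If $m<10s$, then
it needs $m>s$ additions in a single update, which is impossible. Hence
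\[
 z-\Ex[\loss(t_1)]\ \le\ \Ex[\loss(t_0)]+z/2+z/10 .
\]
So for one outcome of the coin and one $t\in\{t_0,t_1\}$, the expected loss is
at least $z/5\ge m/(100s)$. Finally, $\opt(t)\le3m$.
\end{proof}

\subparagraph*{The weighted grid.}
For even $n$, let $Q$ be the grid graph on $\{1,\dots,n\}^d$. It has
$E_n:=dn^{d-1}(n-1)$ edges. Each of its $2d$ facets, obtained by fixing one
coordinate to $1$ or $n$, has a perfect matching; fix one for each facet. Give
an edge $e$ the weight $w_0(e)$ equal to $1$ plus the number of these matchings
that contain it. An edge lies in at most $d-1$ facets, so $1\le w_0(e)\le d$. A
vertex lacks one neighbor for each facet containing it, so every weighted
degree equals~$2d$.

To obtain $H$, replace $a$ edges of $Q$ by paths of seven edges, and all other
edges by paths of five edges. Along the path replacing $e$, use the weights
$w_0(e),\,2d-w_0(e),\,\dots,\,w_0(e)$ alternately. Then $H$ is bipartite, all
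weighted degrees are $2d$, and each color class has $n^d/2+2E_n+a$ vertices.
Here $a$ can be any integer in $[0,E_n]$, and for large $n$ the resulting
ranges for $n$ and $n+2$ overlap. Hence, for every $m$ above a constant
$m_0=m_0(d)$, we can choose $n=\Theta(m^{1/d})$ and $a$ such that each class
has exactly $m$ vertices. Let $F$ be the facet of $Q$ with first
coordinate~$1$.

We use the following consequence of the edge-isoperimetric inequality of
Bollob\'as and Leader~\cite{BoL}: every set $Z_0$ of vertices of $Q$ is joined
to its complement by at least $\min\{|Z_0|,n^d-|Z_0|\}^{\gamma}$ edges of~$Q$.

\begin{lemma}\label{lem:grid}
There is a constant $\alpha=\alpha(d)\in(0,1]$ such that $F$ has at least
$\alpha m^\gamma$ vertices of each color, and the following holds for every set
$X$ of $m$ vertices, of which $x$ are blue.
\begin{enumerate}[(i)]
\item $u(X)\ge\alpha\min\{x,m-x\}^\gamma$.
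\item If $x\le2m/3$, and all edge points and at least $b$ blue marks are
present, then $X$ misses at least $\alpha b$ points. The same holds for
$x\ge m/3$ and red marks.
\end{enumerate}
\end{lemma}
\begin{proof}
The facet $F$ has $n^{d-1}/2=\Theta(m^\gamma)$ vertices of each color. Let
$Z:=Z_X$, so that $|Z|=2x$. Put $y:=|\partial Z|$ and $Z_0:=Z\cap V(Q)$.

(i) Each edge of $Q$ leaving $Z_0$ was replaced by a path containing an edge of
$\partial Z$. Thus $\min\{|Z_0|,n^d-|Z_0|\}\le y^{1/\gamma}$. Each vertex of
$Z\setminus Z_0$ lies on a replacement path that has an endpoint in $Z_0$ or
contains an edge of $\partial Z$. A path has at most six inner vertices, so
$|Z|\le(1+12d)|Z_0|+6y$. The same argument applies to the complement of~$Z$.
Hence $2\min\{x,m-x\}\le(7+12d)\,y^{1/\gamma}$, and (i) follows
from~\eqref{eq:cut}.

(ii) By symmetry it suffices to treat blue marks. The grid lines in the first
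coordinate direction that start in $Z\cap F$ give disjoint paths in~$H$. At
most $y$ of them contain an edge of $\partial Z$. The remaining ones, say
$\ell$ in number, lie entirely in~$Z$, so $\ell n\le2x$. Since
$\ell\le n^{d-1}$ and $x\le2\min\{x,m-x\}$, we get
\[
 \ell\ \le\ (\ell n)^\gamma\ \le\ (4\min\{x,m-x\})^\gamma\ =\ O(y).
\]
Thus $|Z\cap F|=O(y)$, and by~\eqref{eq:cut} we have $u(X)\ge\alpha|Z\cap F|$
if $\alpha$ is small enough. Consider $b$ marked blue vertices, and suppose $X$
contains $b'$ of them. These $b'$ vertices belong to $Z\cap F$. So $X$ misses
at least $\alpha b'$ edge points and $b-b'$ marks, which is at least $\alpha b$
points in total.
\end{proof}

\subparagraph*{From the grid to a lower bound.}
Let $j:=m-s$, $\kappa:=\lceil3/\alpha\rceil$ and $\lambda:=\alpha/(4\kappa)$.
For an integer $1\le b\le\lambda j^\gamma$, consider the following sequence:
insert all edge points, then $2b$ blue marks, and then $(\kappa+1)b$ red marks.
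By Lemma~\ref{lem:grid}, $F$ has enough vertices for this. Throughout,
$\opt(t)=O(m)$.

\begin{lemma}\label{lem:dichotomy}
In every run of the algorithm, one of the following happens during the
$(\kappa+3)b$ insertions of marks:
\begin{enumerate}[(i)]
\item there are at least $b$ times with loss at least $\alpha b$; or
\item there are at least $m/(6s)$ times with loss at least $\alpha j^\gamma/6$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x(t)$ be the number of blue vertices in $X(t)$. It changes by at most $s$
per update. The red class misses at most $2b$ points at any time, and the blue
class misses none until the first red mark arrives.

After each of the last $b$ blue insertions, at least $b$ blue marks are
present. If $x(t)\le2m/3$ at all these times, then (i) holds by
Lemma~\ref{lem:grid}(ii). After each of the last $b$ red insertions, at least
$\kappa b$ red marks are present. If $x(t)\ge m/3$ at all these times, then the
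loss at each of them is at least $\alpha\kappa b-2b\ge b$, and again (i) holds.

Otherwise $x(t)$ passes from above $2m/3$ to below $m/3$. On the way it takes a
value in $I:=[j/3,\,m-j/3]$, because the length of $I$ exceeds $m-j=s$. It also
spends at least $m/(3s)-1$ time steps in $[m/3,2m/3]\subseteq I$. So
$x(t)\in I$ at no fewer than $\max\{1,m/(3s)-1\}\ge m/(6s)$ times. By
Lemma~\ref{lem:grid}(i), the loss at each of these times is at least
$\alpha(j/3)^\gamma-2b\ge\alpha j^\gamma/6$.
\end{proof}

Choosing $b$ appropriately now gives both lower bounds.

\begin{theorem}\label{thm:lower}
Let $d\ge2$, $1\le s<m$ and $\delta=(m-s)^{1-1/d}/m$. For covering by unit
balls in $\R^d$, even without deletions,
\begin{enumerate}[(i)]
\item every deterministic $2s$-stable algorithm has ratio
$1+\Omega(1/s+\delta)$, and
\item every randomized $2s$-stable algorithm has ratio
$1+\Omega(1/s+\sqrt{\delta/s})$.
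\end{enumerate}
\end{theorem}
\begin{proof}
An expected loss of at least $\xi\cdot\opt(t)>0$ implies a ratio of at least
$1+\xi$. So Lemma~\ref{lem:cycles} gives the term $1/s$. If $m\le m_0$ or
$\delta<1/(\lambda^2s)$, then $\delta=O(1/s)$ and we are done. Assume therefore
that $m>m_0$ and $1<m/s\le\lambda^2j^\gamma$.

For (i), take $b:=\lfloor\lambda j^\gamma\rfloor\ge1$. In both cases of
Lemma~\ref{lem:dichotomy}, the loss at some time is
$\Omega(j^\gamma)=\Omega(\delta)\cdot\opt(t)$.

For (ii), take $b:=\lfloor\sqrt{j^\gamma m/s}\rfloor$, which satisfies
$1\le b\le\lambda j^\gamma$. By Lemma~\ref{lem:dichotomy}, in every run the
losses during the last $(\kappa+3)b$ insertions sum to at least
$\min\{\alpha b^2,\alpha j^\gamma m/(36s)\}\ge\alpha b^2/36$. The update
sequence is fixed in advance, so at one of these times
$\Ex[\loss(t)]=\Omega(b)=\Omega(\sqrt{\delta/s})\cdot\opt(t)$.
\end{proof}

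For $m=2s$ we have $\delta=s^{-1/d}/2$. Together with Theorem~\ref{thm:upper},
this determines the best stability of a SAS.

\begin{corollary}
For unit balls in $\R^d$, with $d\ge2$, the optimal stability of a SAS is
$\Theta(1/\eps^d)$ for deterministic algorithms and
$\Theta(1/\eps^{2d/(d+1)})$ for randomized algorithms. For \maxcov these bounds
are $\Theta(1/\eps^2)$ and $\Theta(1/\eps^{4/3})$.
\end{corollary}

For $m\ge10$, Theorem~\ref{thm:lower} also holds for the translates of any
centrally symmetric convex body, for example a square; see
Appendix~\ref{app:lower}.

\section{The Approximation Threshold for \maxcovS}
\label{sec:segments}
Without separators a transition may have constant dip. We show that the dip
need not be much more than $1/4$, and that segments force a loss of this size.

\subparagraph*{Transitions for arbitrary objects.}
We exchange most objects in a random order, while keeping the heaviest objects
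of both solutions throughout.

\begin{lemma}\label{lem:general}
Let $h\ge1$ be an integer and $m>2h^3\ln(3h+3)$. For every family $\F$ and
every $s\ge1$, any two solutions $A,B$ are joined by a transition of dip at
most $1/4+11/h$.
\end{lemma}
\begin{proof}
We may assume $\opt>0$. Choose witnesses arbitrarily. Call $v\in A\sd B$
\emph{heavy} if $\omega(v)>2h\cdot\opt/m$. By~\eqref{eq:weight} there are at
most $m/h$ heavy objects. Assign the heavy objects of $B$ to stage~$0$ and
those of $A$ to stage~$h+1$. Assign every other object of $A\sd B$
independently to a uniformly random stage in $\{1,\dots,h\}$. Walk from $A$ to
$B$ stage by stage, making the additions of each stage before its removals.

For $0\le i\le h$, let $Y_i$ be the set after stage $i$, and let $\tau:=i/h$.
An object of $A$ lies in $Y_i$ with probability at least $1-\tau$, and an
object of $B$ with probability at least~$\tau$. A point with two witnesses has
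neither in $Y_i$ with probability at most $\tau(1-\tau)\le1/4$, and there are
at most $\opt$ such points. Hence
\[
 \Ex[g(Y_i)]\ge(1-\tau)f(A)+\tau f(B)-\opt/4 .
\]
Moreover, $\Ex|Y_i|\le m+m/h$, and the expected size of a stage is at
most~$2m/h$.

We apply McDiarmid's inequality~\cite{McD}: if a function of independent
variables changes by at most $a_v$ when variable $v$ changes, then it deviates
from its mean by more than $y$ in a given direction with probability at most
$\exp(-2y^2/\sum_va_v^2)$. For $g(Y_i)$ we have
$\sum_va_v^2\le4h\cdot\opt^2/m$, and we take $y=\opt/h$. For $|Y_i|$ and the
stage sizes we have $\sum_va_v^2\le2m$, and we take $y=m/h$. There are at most
$3h+3$ bad events, each of probability at most $\exp(-m/(2h^3))$, so some
outcome avoids them all.

In this outcome every set of the walk has size at most $m+5m/h$. It contains
$A$, $B$ or some $Y_i$, so its $g$-value is at least
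$\min\{f(A),f(B)\}-(1/4+1/h)\,\opt$. Now apply Lemma~\ref{lem:trim}.
\end{proof}

\subparagraph*{Crossing segments.}
For the lower bound we make quantitative a grid example sketched in~\cite{BS}.

\begin{lemma}\label{lem:cross}
For every deterministic $2s$-stable algorithm for \maxcovS, some sequence of
insertions leads to a time $t$ with $\opt(t)>0$ and
$\loss(t)\ge\big(1/4-(s/m)^2-3/m\big)\opt(t)$.
\end{lemma}
\begin{proof}
Take $m$ horizontal and $m$ vertical unit segments that form $m^2$ crossings,
and choose $m$ further points, called marks, on each segment. If the
coordinates are generic, every line other than the $2m$ supporting lines
contains at most two of the crossings and marks. So the segments of the
algorithm that lie on no supporting line cover at most $2m$ points in total.
Map its other segments to their supporting lines, and pad to $m$ supporting
lines by Observation~\ref{obs:pad}. If $x$ of these lines are vertical, then
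they miss $x(m-x)$ crossings.

Insert all crossings. By symmetry we may assume that now $x\le m/2$. Insert the
marks of the vertical segments in round-robin order. After $y$ marks we have
$\opt=m^2+y$, and if $x\le m/2$ then the loss is at least $x(m-x)+y/2-3m$.
Suppose $x$ exceeds $m/2$ at some time. Just before this first happens we have
$m/2-s<x\le m/2$, so the loss is at least $(m^2+y)/4-s^2-3m$. If $x$ never
exceeds $m/2$, then at $y=m^2$ the loss is at least $(m^2+y)/4-3m$.
\end{proof}

\begin{theorem}
For every $0<\eps<1/2$ and every family $\F$, dynamic
\textsc{Max Cover by}~$\F$ has a deterministic
$O(\eps^{-3}\log(1/\eps))$-stable $(4/3+\eps)$-approximation algorithm and a
randomized $O(1/\eps^2)$-stable $(1+\eps)$-approximation algorithm. For
\maxcovS, every deterministic algorithm with a constant ratio below $4/3$ has
stability~$\Omega(m)$.
\end{theorem}
\begin{proof}
For the deterministic algorithm, let $h=s=\lceil C/\eps\rceil$ for a large
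constant~$C$. If $m\le2h^3\ln(3h+3)$, maintain an optimal solution. Otherwise,
Lemmas~\ref{lem:phases} and~\ref{lem:general} with $q=1$ bound the loss by
$(1/4+43/h)\,\opt(t)$. For the randomized algorithm, apply
Lemma~\ref{lem:phases} with $\eta=1$, $q=\lceil4/\eps\rceil$ and $s=32q^2$; the
expected loss is at most $(\eps/2)\,\opt(t)$. The lower bound follows from
Lemma~\ref{lem:cross}.
\end{proof}

\appendix
\section{Proofs omitted from Section~\ref{sec:upper}}
\label{app:upper}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
(i) Objects that meet a unit cube lie in the concentric cube of side~$5$. So
any $c_0+1$ of them can be replaced by a cover of the larger cube.

(ii) Enclose each object of $A\cup B$ in a ball of radius~$2$ centered at one
of its points. The balls of two objects adjacent in $G$ intersect. If a point
lies in one of the balls, then the corresponding object meets the cube of
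side~$4$ centered at that point. By sparsity, every point therefore lies in at
most $2\cdot4^dc_0$ balls. Miller, Teng, Thurston and Vavasis~\cite{MTTV}
proved that, for $n$ balls in $\R^d$ with no point in more than $\ell$ of them,
some sphere meets $O(\ell^{1/d}n^{1-1/d})$ balls and has at most
$\frac{d+1}{d+2}n$ balls strictly on either side. Apply this to the balls of
$W$, and let $S$ be the set of objects whose balls meet the sphere.
\end{proof}

\subparagraph*{The 2-stable 2-approximation algorithm of~\cite{BS}.}
Let $D$ be the current set of $m$ objects, and suppose $\opt>2f(D)$ after an
update. Then some object of an optimal solution covers more than $f(D)/m$
points missed by $D$. Some object of $D$ covers at most $f(D)/m$ points that no
other object of $D$ covers. The algorithm exchanges these two objects, which
increases $2f(D)-\opt$ by at least~$2$. An update decreases this quantity by at
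most~$2$, so it is nonnegative whenever a solution is output. No property of
$\F$ is used.

\section{Proofs omitted from Section~\ref{sec:lower}}
\label{app:lower}

\begin{proof}[Proof of Lemma~\ref{lem:rep}]
(i) We place different cycles far apart, so consider a single cycle of length
$2\ell\ge4$, and let $\theta:=\pi/(2\ell)\le\pi/4$. Take a regular $2\ell$-gon
of side length~$2$. Its corners are the edge points, and its sides correspond
to the vertices of the cycle. Put the mark of a side at distance~$1$ from the
midpoint of that side, along the outer normal. The unit ball centered at this
midpoint contains the mark and the two corners of the side.

Nonconsecutive corners are at distance at least $4\cos\theta>2$. The marks form
a regular polygon of side length $2(\cos\theta+\sin\theta)>2$. The squared
distance from a mark to the nearest corner not on its side is
$(1+2\cos2\theta)^2+(1+2\sin2\theta)^2\ge6$. So points that do not belong to a
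common set $P_v$ are at distance more than~$2$.

(ii) Scale the lattice by a factor~$9$. On each lattice edge of the subgraph,
place five or seven equally spaced \emph{sites}, one for each edge of its path
and in the same order, with the first and the last at distance $0.9$ from the
endpoints. The spacing is $1.8$ or $1.2$, respectively. The site for the mark
of a lattice vertex is that vertex itself. Choose the required points, all
distinct, within distance $0.01$ of their sites. For a lattice vertex $v$, the
set $P_v$ lies in the unit ball centered at~$v$. For an inner vertex of a path,
it lies in the unit ball centered halfway between its two sites.

We claim that two sites that do not belong to a common vertex of $H$ differ by
at least $2.1$ in some coordinate; their points are then at distance more
than~$2$. If the sites lie on one closed lattice edge, then they are not
consecutive on it, so their distance is at least $0.9+1.2$. If they lie on two
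lattice edges with a common endpoint $v$, then one of them is at distance at
least $2.1$ from $v$. In the direction of its edge, the other site is level
with $v$ or on the opposite side of~$v$. In all remaining cases the sites
differ by at least $9$ in some coordinate.
\end{proof}

\subparagraph*{Other norms.}
A centrally symmetric convex body is a translate of the unit ball of a norm. By
Auerbach's lemma, there are linear coordinates in which
$\|x\|_\infty\le\|x\|\le\|x\|_1$ for all~$x$. The proof of~(ii) bounds
distances from above only along coordinate directions, and from below only by
single coordinates. It is therefore valid for this norm. Subdividing a lattice
cycle of length $2a$, for $a\ge2$, gives a cycle of any even length between
$10a$ and $14a$. These ranges contain all even numbers from $20$ on, and each
such cycle has lattice vertices of both colors. For $m\ge10$, the proof of
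Lemma~\ref{lem:cycles} needs only such cycles. Hence Theorem~\ref{thm:lower}
holds for this norm whenever $m\ge10$.

\end{document}
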